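# The Random Field Ising Model on Hierarchical Lattices with Large Scaling Factor: Universality of the Ground State Critical Properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state critical behavior of the random field Ising model (RFIM) is proved to be universal on diamond hierarchical lattices of any dimension $d>2$, provided the scaling factor is large. Every symmetric field distribution obeying a fixed moment bound, the Gaussian and the bimodal included, has a single critical field. At that field the joint distribution of couplings and fields converges exponentially fast to one zero temperature fixed point, whose fields are nearly Gaussian. The magnetization and the correlation length obey two-sided power laws with exponents independent of the initial distribution. The exponents are computed asymptotically.

## I. Introduction

Whether the critical behavior of the RFIM depends on the field distribution is an old question. In mean field theory it does [1]. On the cubic lattice, early ground state computations disagreed [2,3], and later ones support universality [4]. The expected mechanism is the zero temperature fixed point of Bray and Moore [5]. Rigorous work on $\mathbb Z^d$ determines the dimensions in which order exists [6,7], but does not reach the three-dimensional exponents.

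On hierarchical lattices the renormalization is exact, and it has been iterated numerically by several groups [8,9]. Rosas and Coutinho [10] treated diamond lattices with scaling factor $b=2$ in dimensions $2.58\ldots$ and $3$. They found the same exponents for Gaussian and bimodal fields, a nearly Gaussian fixed point, and an exponent $\beta$ indistinguishable from zero. The fixed point and the convergence to it were inferred from the data. The closest rigorous results we know concern spin glasses: the work of Collet and Eckmann [11], and Kamphorst's local construction of a fixed point for many branches, described in [12]. We know of no earlier proof of a critical fixed point or of universality for the RFIM on diamond lattices.

Here we prove both, in every dimension $d>2$, for large $b$. Each branch is then a long random field chain, which is described by the extrema of a random walk [13,14]. Domains in a one-dimensional geometry were used heuristically for RFIM scaling in [15]. We combine this description with the standard invariant cone method and a contraction estimate that tolerates discrete distributions.

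Section II defines the model and states the theorem. Section III constructs the fixed point, Section IV derives the exponents, and Section V discusses the scope of the result.

## II. The Model

The Hamiltonian is
$$\mathcal H=-J\sum_{\langle ij\rangle}\sigma_i\sigma_j-H_0\sum_i\eta_i\sigma_i ,$$
where $J>0$ and the $\eta_i$ are independent copies of a symmetric variable $\eta$ of variance one.

Generation $0$ of the lattice is a bond joining two roots, which carry no field. Generation $n+1$ consists of $p$ parallel branches, each a chain of $b$ copies of generation $n$. The dimension is $1+\log p/\log b$. We fix $d>2$ and put
$$p=\lceil b^{d-1}\rceil,\qquad L=\log b,\qquad \kappa=\min(1,d-2)/100 .$$
We also fix an even integer $q\ge 11d/\kappa$. The choices $b=2^k$ with $p=3^k$ or $4^k$ give exactly the dimensions of [10].

For root spins $\sigma,\sigma'$, minus the ground state energy of generation $n$ is
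$$\text{const}+K^{(n)}\sigma\sigma'+h^{(n)}\sigma+\bar h^{(n)}\sigma' .$$
Ground states are selected from the roots downward. Ties in a branch are broken by infinitesimal independent Gaussian fields on its inner sites, the same for all four boundary conditions. The selection is monotone in the root spins, and it matters only when $\eta$ has atoms.

Let $M_n$ be the mean magnetization per non-root site with both roots positive, and let $M=\lim M_n$. The correlation length is $\xi=b^n$, where $n$ is the first generation with $\mathbb P(K^{(n)}>0)\le 1/2$. We write $W_q$ for the Wasserstein distance, and $\asymp_b$ for equality up to factors bounded above and below for fixed $b$.

**Theorem.** *Given $d>2$ and $Q<\infty$, there is $b_0$ with the following property. For $b\ge b_0$ there are a random triple $X_*=(K_*,h_*,\bar h_*)$ and positive numbers $y,\nu,\beta$, depending only on $b$ and $p$, such that for every $\eta$ as above with $\|\eta\|_q\le Q$:*

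*(a) There is $H_0^c\in(0,\infty)$ with $M>0$ for $H_0<H_0^c$ and $M=0$ for $H_0\ge H_0^c$.*

*(b) At $H_0^c$, the triple $b^{-yn}(K^{(n)},h^{(n)},\bar h^{(n)})$ converges in $W_q$, exponentially fast, to a positive multiple of $X_*$. Also $M_n\asymp_b b^{-n\beta/\nu}$.*

*(c) For fixed $J$,*
$$M\asymp_b(H_0^c-H_0)^\beta\ \ (H_0\uparrow H_0^c),\qquad \xi\asymp_b(H_0-H_0^c)^{-\nu}\ \ (H_0\downarrow H_0^c).$$

*(d) As $b\to\infty$, the normalized pair $(h_*,\bar h_*)$ tends to a pair of independent Gaussians, and*
$$y=\frac d2-\frac{\log L}{2L}+O(1/L),\qquad b^{1/\nu}=(d-2)L+\log L+O(1),\qquad \beta=1+O(1/\log L).$$

We may enlarge $Q$ to at least twice the $L^q$ norm of a standard Gaussian. Then both distributions of [10] are covered. By homogeneity we set $H_0=1$ and vary $J$.

### A. Renormalization equations

A *state* is the law of $X=(K,h,\bar h,\eta)$, where $K\ge0$ and $\eta$ is symmetric and independent of the triple. The law must be invariant under the *flip* of all fields and the *exchange* $h\leftrightarrow\bar h$. The initial state is $(J,0,0,\eta)$.

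Place independent copies $X_1,\dots,X_b$ on a branch, with $\eta_k$ on the site after bond $k$ ($\eta_b$ is unused). Let
$$S_1=0,\qquad S_{k+1}=S_k+\bar h_k+h_{k+1}+\eta_k .$$
Eliminate the inner spins from the left, and let $x_k^\pm$ be the field transmitted by bond $k$ when the left root is $\pm$. Then $x_1^\pm=\pm K_1$, and $x_{k+1}^\pm$ is the projection of $x_k^\pm+S_{k+1}-S_k$ on $[-K_{k+1},K_{k+1}]$.

Thus $x_k^\pm-S_k$ arises from successive projections on the intervals $I_k=[-K_k-S_k,K_k-S_k]$. These map $I_1$ onto $\bigcap_k I_k$, or onto a point if the intersection is empty. The branch is therefore equivalent to the triple
$$Y=(g_+,\ h_1+u,\ \bar h_b+\bar u),\qquad g=\tfrac12\Big[\min_k(K_k-S_k)+\min_k(K_k+S_k)\Big].\tag{1}$$
Here $g_+=\max(g,0)$, $x_b^\pm=\bar u\pm g_+$, and $u$ is the mirror image of $\bar u$. Note that $g\le\min_kK_k$, $|u|\le K_1$ and $|\bar u|\le K_b$.

The *image* $X'$ is the sum of $p$ independent copies of $Y$, together with an independent $\eta$. Primes refer to the image throughout. Put
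$$m=\mathbb EK,\qquad Z=h+\bar h+\eta,\qquad s^2=\mathbb EZ^2,\qquad j=m/s,\qquad t=\frac{\pi^2b}{8j^2}.$$
The *shape* of a state is $(X-(m,0,0,0))/s$. A state is *regular* if its shape has $L^q$ norm at most $Q$. It is *admissible* if it also lies in the *window*
$$\kappa L\le t\le dL,$$
where $j^2\asymp b/L$. Lemmas 1 and 2 below remain valid if $Q$ and the ends of the window are relaxed by a factor two.

Constants $c,C$, and those in $O(\cdot)$ and $\asymp$, depend only on $d$ and $Q$. Constants $c_b,C_b$ may also depend on $b$. The symbol $o(1)$ refers to $b\to\infty$, uniformly over the states considered.

### B. Probabilistic tools

Let $\Sigma_k$ be a sum of $k$ independent copies of a vector $V$, centered in (T1)–(T3).

**(T1)** Rosenthal's and Doob's inequalities give $\|\max_{i\le k}|\Sigma_i|\|_q\le C(\sqrt k\|V\|_2+k^{1/q}\|V\|_q)$.

**(T2)** For scalar $V$ of variance one, there is a coupling with a Brownian motion $w$ such that $\mathbb E\max_{i\le k}|\Sigma_i-w(i)|^q\le Ck\,\mathbb E|V|^q$ [16].

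**(T3)** In a triangular array with bounded $\|V\|_q$ and convergent covariance, $\Sigma_k/\sqrt k$ converges to a Gaussian in $W_q$. Indeed, it converges weakly, and its $q$-th moment converges by expansion. If the covariance is bounded below, $\Sigma_k$ can be coupled to a Gaussian of equal covariance at mean distance at most $C$ [17, Theorem 1].

**(T4)** For random vectors $U,D\in L^q$, we have $W_q(U,U+D)\le\int_0^1\|\mathbb E[D\mid U+\tau D]\|_q\,d\tau$. This is [18, Theorem 8.3.1] applied to the velocity field $\mathbb E[D\mid U+\tau D]$.

**(T5)** Write TV for the total variation distance. If $\mathrm{TV}(V,V+z)\le1/2$, then $\mathrm{TV}(\Sigma_k,\Sigma_k+z)\le C/\sqrt k$. This is Mineka's coupling [19]: with probability at least $1/2$, each summand contains an independent fair choice between $0$ and $z$.

## III. Fixed Point Distribution

### A. One renormalization step

Take a regular state with $s=1$. Since $S_k=Z_1+\dots+Z_{k-1}+h_k-h_1$, (T2) and Markov's inequality give
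$$\max_k|K_k-m|+\max_k\sup_{k-1\le r\le k}|S_k-w(r)|\le b^\kappa\tag{2}$$
outside an event of probability $O(b^{-10d})$. By Cauchy–Schwarz, events this rare are negligible in the estimates below.

On (2) we have $|g-(m-R)|\le b^\kappa$, where $R$ is half the range of $w$ on $[0,b]$. The Dirichlet expansion of the heat kernel gives, for general $s$,
$$\Phi(m,s):=\mathbb E(m-sR)_+=\frac12\int_{-m}^m\mathbb P\big(\sup_{r\le b}|x+sw(r)|<m\big)dx=\frac{8m}{\pi^2}\sum_{k\text{ odd}}\frac{e^{-k^2t}}{k^2}.$$
For large $t$, therefore,
$$\Phi\asymp me^{-t},\quad \mathbb P(sR<m)=\partial_m\Phi\asymp te^{-t},\quad \partial_m^2\Phi\le \frac{Ct^2e^{-t}}m,\quad m\,\partial_m\log\Phi=2t+O(1).\tag{3}$$
In the window, a change of $m$ by $b^\kappa$ changes $\log\Phi$ by $O(Lb^\kappa/j)$. Hence
$$\mathbb Eg_+=\Phi\,(1+O(b^{-1/3})).\tag{4}$$
This estimate does not use $K\ge0$.

Let $\ell=\lceil j^2\rceil$. In the window, (2) and the support theorem for Brownian motion give the *tube property*. For any fixed continuous path on a bounded interval and any $\varepsilon>0$, with probability bounded below, $S_k/j$ follows that path within $\varepsilon$ in the time $k/\ell$, while $|K_k-j|\le\varepsilon j$.

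Call a stretch of bonds *screening* if two of its intervals $I_k$ are disjoint. Then $g_+=0$, and the fields transmitted through the stretch do not depend on what lies behind it. By the tube property, disjoint blocks of $\ell$ bonds are screening independently, each with probability at least $c$.

Let $\mathcal S$ be the event that the first $\lfloor b/2\rfloor$ bonds and the last $\lfloor b/2\rfloor$ bonds are both screening. Since $b/\ell\asymp L$, we have $\mathbb P(\mathcal S)=1-o(1)$.

**Lemma 1.** *For an admissible state, $s'\asymp\sqrt p\,m$ and $j'\asymp\sqrt p\,e^{-t}$. The shape of the image is within $o(1)$ in $W_q$ of $(0,G,\bar G,0)$, where $G,\bar G$ are independent centered Gaussians of variance $1/2$. In particular the image is regular.*

*Proof.* Let $s=1$, and let $V$ be the field part of $Y$. Then $\|Y\|_q\le Cj$. If $S$ rises almost linearly by $3j$ over the last block, then $\bar u\ge j/2$. So the tube property gives $v:=\mathbb EV_1^2=\mathbb EV_2^2\asymp j^2$.

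On $\mathcal S$, the components of $V$ are odd functions of the two independent halves, so $\mathbb E[V_1V_2;\mathcal S]=0$. Hölder's inequality on $\mathcal S^c$ gives $\mathbb EV_1V_2=o(j^2)$ and $\|g_+\|_2=o(j)$. Thus $s'^2=2pv(1+o(1))$. The claim on the shape follows from (T3), and the claim on $j'$ from (3) and (4). ∎

We record two consequences. If $j$ is at either end of the window, $j'$ lies strictly beyond the same end. If $j'$ is in the window, then
$$2t=(d-2)L+\log L+O(1).\tag{5}$$

### B. The linearized flow

A *tangent* is a random vector $\dot X$ coupled to $X$, with $(\eta,\dot\eta)$ independent of the other components. We propagate it by differentiating the energies of the selected ground states with respect to the parameters. This operation is linear in $\dot X$.

Ground state energies are convex and piecewise linear along a line of parameters. So the propagated tangent is the true derivative at all but finitely many points of the line. The selected maximizers persist at nearby generic points with all $K_k>0$, so formulas obtained by differentiating (1) remain valid at ties.

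A tangent is *even* if the joint law is invariant when the flip or the exchange acts on both $X$ and $\dot X$. For such a tangent put $\dot m=\mathbb E\dot K$ and $\dot s=\mathbb E[Z\dot Z]/s$. Let
$$\gamma=\dot m/m-\dot s/s$$
be the derivative of $\log j$, and let $\omega$ be the $L^q$ norm of the derivative of the shape.

**Lemma 2.** *For an even tangent to an admissible state,*
$$|\gamma'-2t\gamma|+\omega'\le C(|\gamma|+\omega),\qquad \|\dot Y\|_q/m+|\dot s'/s'|\le C(|\gamma|+\omega+|\dot s/s|).$$

*Proof.* By homogeneity the tangent $X$ is mapped to $X'$, and both have $\gamma=\omega=0$. Subtracting a multiple of it and rescaling, we may assume $s=1$, $\dot s=0$ and $|\gamma|+\omega=1$.

*Fluctuations.* Count blocks from the right end. Let $r$ be the index of the first screening block, or of the last block if none screens. Then $\mathbb P(r>i)\le(1-c)^i$.

The last active projection occurs at a bond $k$ in these $r$ blocks. So each of $\dot x_b^+,\dot x_b^-$ has the form $\pm\dot K_k+\dot S_b-\dot S_k$, and
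$$|\dot x_b^\pm|\le|\dot m|+C\max_k|\dot X_k-(\dot m,0,0,0)|+\sum_{i\ge1}\mathbf 1_{\{r\ge i\}}T_i .$$
Here $T_i$ is the largest absolute partial sum of $\dot Z$ in block $i$. It is independent of $\{r\ge i\}$, and $\|T_i\|_q\le C\sqrt\ell$ by (T1). Hence $\|\dot x_b^\pm\|_q\le Cj$, and by symmetry $\|\dot Y\|_q\le Cj$. Now (T1) and Lemma 1 give $|\dot s'/s'|+\omega'\le C$.

*Mean coupling.* The derivative of $g_+$ is $\chi\dot g$. Here $\dot g$ is evaluated at minimizers in (1), and $\chi\in\{0,1\}$ equals $1$ if $g>0$ and $0$ if $g<0$.

Let $g(\tau)$ be computed from $X+\tau\dot X$, with $\tau=\pm b^{-1/6}$. Since $g(\tau)\le g+\tau\dot g$,
$$g(\tau)_+-g_+\le\tau\chi\dot g+|\tau\dot g|\,\mathbf 1_{\{|g|\le|\tau\dot g|\}} .\tag{6}$$
By (T1), $\|\dot g\|_q\le C\sqrt b$, so $|\dot g|\le b^{1/2+\kappa}$ outside a negligible event. By (2) and (3), the last term of (6) has mean at most
$$C\tau^2b^{1+2\kappa}L^2e^{-t}/j\le\tau^2b^{3\kappa}\Phi .$$

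The perturbed state has parameters $m(1+\gamma\tau)$ and $s=1+O(\tau^2)$. By (3) and (4), the left side of (6) has mean $\Phi\,[2t\gamma\tau+O(|\tau|)]$. Using both signs of $\tau$ gives $\mathbb E[\chi\dot g]=\Phi\,[2t\gamma+O(1)]$. So $\dot m'/m'=2t\gamma+O(1)$, which completes the proof. ∎

**Lemma 3.** *Suppose that linear functionals $\gamma_n$ and seminorms $\omega_n$ on propagated tangents satisfy*
$$|\gamma_{n+1}-A_n\gamma_n|+\omega_{n+1}\le B(|\gamma_n|+\omega_n),\qquad A_n\ge10B,\quad B\ge1 .$$

*(i) The cone $\omega\le|\gamma|$ is invariant. In it, the ratio $a_n=\gamma_{n+1}/\gamma_n$ satisfies $|a_n-A_n|\le2B$.*

*(ii) If $V,W$ are in the cone at time $n-k$, with $\gamma\neq0$ and $\omega_{n-k}(W)=0$, then $|a_n(V)-a_n(W)|\le B4^{-k}$.*

*Proof.* Part (i) is immediate. For (ii), normalize $\gamma_{n-k}(V)=1$, and choose $\theta$ so that $U=V-\theta W$ has $\gamma_n(U)=0$. By (i), $|\gamma_i(U)|\le\omega_i(U)$ for $n-k\le i\le n$. Hence $\omega_n(U)\le(2B)^k$ and $|\gamma_{n+1}(U)|\le B(2B)^k$. Finally, $\gamma_{n+1}(U)=\gamma_n(V)\,[a_n(V)-a_n(W)]$ and $\gamma_n(V)\ge(8B)^k$. ∎

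### C. The critical field

Let $\mathcal J_n$ be the set of $J$ whose orbit stays in the window through generation $n$. The *thermal tangent* starts from $(1,0,0,0)$, for which $\gamma=1/J$ and $\omega=0$. By Lemmas 2 and 3, on $\mathcal J_n$ the derivative $\gamma_{n+1}$ of $\log j_{n+1}$ is at least $2^{n+1}/J$.

At the ends of the window, $j'$ overshoots. By induction, the $\mathcal J_n$ are nested compact intervals, and on $\mathcal J_n$ the function $j_n$ increases across the whole window. Their intersection is a single point $J_c$.

For $J\ne J_c$, let $N$ be the last generation through which the orbit stays in the window, with $N=-1$ if it starts outside. The state at generation $N+1$ is regular. It lies below the window in $j$ if $J<J_c$, and above it if $J>J_c$.

*The case $J<J_c$.* Put $P_n=\mathbb P(K^{(n)}>0)$. At generation $N+1$, (2) and (3) give $\mathbb P(g>0)\le CLb^{-d}$, so $P_{N+2}\le1/2$. Since $g\le\min_kK_k$, we have $P_{n+1}\le pP_n^b$. As $p^{1/(b-1)}=1+o(1)$, it follows that
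$$P_n\le(2/3)^{b^{\,n-N-2}}\qquad(n\ge N+2).\tag{7}$$
For $n\le N$, Chebyshev's inequality gives $P_n>1/2$. Thus $\xi\asymp_b b^N$.

*The case $J>J_c$.* Put $\epsilon=\|X-(m,0,0,0)\|_q/m$. Projections are Lipschitz in the endpoints of the intervals. Comparison with $K_k\equiv m$, $S_k\equiv0$ therefore gives
$$\|g-m\|_q+\|u\|_q+\|\bar u\|_q\le C\sqrt b\,\epsilon m .$$
By (T1),
$$\epsilon'\le C\sqrt{b/p}\;\epsilon\,m/\mathbb Eg_+ .$$
At generation $N+1$ we have $\epsilon\le C\sqrt{L/b}$, while (2) and (3) give
$$\mathbb Eg_+\ge cmb^{-\kappa},\qquad\mathbb P(g>0)\ge b^{-\kappa}.\tag{8}$$
Since $\sqrt{b/p}\le b^{-50\kappa}$, we get $\sqrt b\,\epsilon_{N+2}=o(1)$. From then on $\mathbb Eg_+\ge m/2$ and $\epsilon$ at least halves at each step. Consequently, at generation $n\ge N+2$,
$$\mathbb P(g\le0)\le o(1)\,2^{-(n-N-2)} .\tag{9}$$

### D. Contraction of the shape

Lemma 2 does not contract the shape. To obtain contraction we recouple the sums over branches, and this requires only one of the two states to be smooth. A state is *smooth* if
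$$\mathrm{TV}\big((K,h,\bar h),(K,h+z,\bar h)\big)\le1/4\qquad\text{for }|z|\le s/10 .$$
For two states let $\Delta=|\log j-\log\tilde j|$. Let $\rho$ be the $W_q$ distance between the triple parts of their shapes, plus that between the $\eta$ parts. Put $\delta=\Delta+\rho$.

**Lemma 4.** *(i) The image of a smooth admissible state is smooth.*

*(ii) Let $X,\tilde X$ be admissible, with $\rho=o(1)$ and $\tilde X$ smooth. Then*
$$\Delta'\ge cL\Delta-C\rho,\qquad \rho'\le o(1)\,\delta,\qquad|\log(s'/s)-\log(\tilde s'/\tilde s)|\le C\delta .$$

*Proof.* Normalize $s=\tilde s=1$. Couple the triples optimally and, independently, the $\eta$'s, and symmetrize these couplings. For (i), take $X=\tilde X$.

*Step 1: interpolation.* Along $X_\tau=(1-\tau)\tilde X+\tau X$ we have $s_\tau^2=1-\tau(1-\tau)\|Z-\tilde Z\|_2^2$. So the states are admissible in the relaxed sense, and $|\gamma|+\omega+|\dot s|\le C\delta$. Integrating Lemma 2, with $2t\gamma\,d\tau=-dt$, gives
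$$\log j'-\log\tilde j'=\tilde t-t+O(\delta),\qquad\|Y-\tilde Y\|_q\le Cj\delta,\qquad|\log(s'/\tilde s')|\le C\delta .$$
Since $|t-\tilde t|\ge cL\Delta$, only the bound on $\rho'$ remains in (ii).

Multiply $Y$ by $\sqrt p/s'$ and $\tilde Y$ by $\sqrt p/\tilde s'$, and call the field parts $V,\tilde V$. The rescaled triples are $O(1)$ in $L^q$ and differ by $O(\delta)$. Now let $\mathcal S$ require screening in both coupled branches. Still $\mathbb P(\mathcal S)=1-o(1)$.

*Step 2: a limit theorem in total variation.* Shifting $\tilde h_1$ shifts only the first field of $\tilde Y$. So, conditionally on $\mathcal S$, we have $\mathrm{TV}(\tilde V,\tilde V+z)\le1/2$ for $z$ along either axis with $|z|\le c/j$. By (T5) and the triangle inequality, a sum $\Sigma_k$ of such conditioned variables satisfies
$$\mathrm{TV}(\Sigma_k,\Sigma_k+z)\le C(1+j|z|)/\sqrt k\qquad(z\in\mathbb R^2).$$
Split the sum into two halves. Replace one half by a Gaussian using (T3), with the other half absorbing the error. Then replace the other half, with the Gaussian absorbing the error.

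This shows that $\Sigma_k$ is within $Cj/\sqrt k$ of a Gaussian in total variation. For $k$ of order $p$ the bound is $o(1)$, because $j^2/p\le Cb^{2-d}$.

Condition on the set of branches in $\mathcal S$ and on the values of the others. With probability $1-o(1)$ at least $p/2$ branches are in $\mathcal S$. They contribute nothing to $K'$. In units of $\tilde s'$, they contribute to the fields a nearly Gaussian vector of covariance at least $(1/4-o(1))I$. This proves (i).

*Step 3: covariances.* Argue along sequences $b\to\infty$. If $\delta$ stays bounded below, Lemma 1 gives $\rho'=o(\delta)$. So assume $0<\delta\to0$.

As in Lemma 1, $\mathbb E[V_1V_2;\mathcal S]=\mathbb E[\tilde V_1\tilde V_2;\mathcal S]=0$. Hölder's inequality on $\mathcal S^c$ shows that the off-diagonal covariances of $V$ and $\tilde V$ differ by $o(\delta)$.

Also $\operatorname{Var}(V_1+V_2)=1-\operatorname{Var}\eta/s'^2$, and likewise for $\tilde V$. With exchange symmetry this gives $\operatorname{Cov}V-\operatorname{Cov}\tilde V=o(\delta)$. The same holds conditionally on $\mathcal S$.

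*Step 4: recoupling.* The part of the difference of the rescaled triples supported on $\mathcal S^c$ has $L^2$ norm $o(\delta)$. By (T1), its centered sum over branches, divided by $\sqrt p$, is $o(\delta)$ in $L^q$. This accounts for the whole $K$ component. The $\eta$ component contributes $O(\delta/s')$.

If fewer than $p/2$ branches are in $\mathcal S$, keep the original coupling, at a cost $o(\delta)$. It remains to show that for $k\ge p/2$ copies conditioned on $\mathcal S$,
$$W_q\Big(k^{-1/2}\sum_{i\le k} V_i,\ k^{-1/2}\sum_{i\le k}\tilde V_i\Big)=o(\delta).\tag{10}$$
Here and below $i$ labels the copies. Fix $\varepsilon>0$, and write $e=V-\tilde V$ and $V_\tau=\tilde V+\tau e$. Put
$$U=k^{-1/2}\sum_{i\le\varepsilon k}\tilde V_i,\qquad T_\tau=k^{-1/2}\sum_{i>\varepsilon k}V_{\tau,i},\qquad D=k^{-1/2}\sum_{i>\varepsilon k}e_i .$$
By (T1) and (T4), the left side of (10) is at most
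$$C\sqrt\varepsilon\,\delta+\sup_\tau\|\mathbb E[D\mid U+T_\tau]\|_q .$$

The matrix $\mathbb E[eV_\tau^{\mathsf T}]$ is symmetric, by exchange symmetry. Therefore
$$2\,\mathbb E[eV_\tau^{\mathsf T}]=\operatorname{Cov}V-\operatorname{Cov}\tilde V+(2\tau-1)\mathbb E[ee^{\mathsf T}]=o(\delta).$$
By (T3), along subsequences, $(T_\tau,D/\delta)$ can be coupled within $o(1)$ in $L^q$ to a pair $(T,G')$ of *independent* centered Gaussians. We take all these variables independent of $U$.

By Step 2, $U$ is within $o(1)$ in total variation of a Gaussian of covariance $\varepsilon I/2$. Hence, uniformly over measurable $f$ with $|f|\le1$,
$$\mathbb E[G'\cdot f(U+T_\tau)]=\mathbb E[G'\cdot f(U+T)]+o(1)=o(1).$$
So $\mathbb E[G'\mid U+T_\tau]$ tends to zero in $L^1$. It is bounded in $L^{2q}$, so it tends to zero in $L^q$. Thus the supremum above is $o(\delta)$. Letting $\varepsilon\to0$ proves (10). ∎

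### E. Convergence to the fixed point

Take two orbits that are admissible through generation $N$, one of them smooth. By Lemma 1, Lemma 4(ii) applies from generation $1$ on, and gives a dichotomy:

- If $\Delta_n\le\rho_n$, then $\rho_{n+1}\le\rho_n/2$.
- If $\Delta_n>\rho_n$, then $\Delta_{n+1}\ge2\Delta_n>\rho_{n+1}$, so this case persists.

Since $\Delta_N\le C$, we conclude that
$$\delta_n\le C\,(2^{-n}+2^{-(N-n)})\qquad(1\le n\le N).\tag{11}$$

The construction of $J_c$ applies unchanged to the smooth initial states $(J,G,\bar G,0)$. It yields a smooth orbit that never leaves the window. Compare this orbit with its shift by one generation, using (11) with $N=\infty$. The normalized states form a Cauchy sequence in $W_q$.

The limit $X_*$ is admissible, with $s=1$ and $\eta=0$. It is smooth, because total variation is lower semicontinuous under weak convergence. The renormalization map is continuous in $W_q$, so $X_*'=\lambda X_*$ in law. By Lemma 1, $\lambda\asymp\sqrt{pb/L}$ and the fields of $X_*$ are nearly Gaussian.

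Now apply (11) to $X_*$ and any orbit that stays admissible forever. The normalized orbit converges exponentially fast to $X_*$, and $s_{n+1}/s_n=\lambda(1+O(2^{-n}))$. This proves the convergence in part (b), with $b^y=\lambda$. It also shows that $X_*$ is the only admissible fixed point, up to scale.

## IV. Critical Exponents

### A. The magnetic tangent

Let $D_n$ count the non-root sites whose spins differ between the root conditions $++$ and $--$. By monotonicity and flip symmetry, $M_n$ is $\mathbb ED_n$ divided by the number of such sites in the lattice, which is
$$p(b-1)\frac{(bp)^n-1}{bp-1}\asymp(bp)^n .$$

The *magnetic tangent* starts from $(0,0,0,1)$ and satisfies $\dot h+\dot{\bar h}=D_n$. It has constant $\dot\eta$ and is exchange symmetric. Under the flip only $\dot K$ changes sign. For any tangent with these properties, the triple has mean $(0,\gamma/2,\gamma/2)$. This defines $\gamma$, and we put
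$$\omega=b^{1/4}\big(\|(\dot K,\dot h,\dot{\bar h})-(0,\gamma/2,\gamma/2)\|_2+|\dot\eta|\big).$$

Let $F-1$ be the mean number of inner sites of a branch that differ between $++$ and $--$. The mean part of the triple contributes $pF\gamma$ to $\gamma'$. The rest contributes at most $Cb^{3/4}\omega$ per branch. The fluctuation of the image is at most $C\sqrt p\,b(|\gamma|+\omega)$ in $L^2$. Since $p\ge b$, every state satisfies
$$|\gamma'-pF\gamma|+\omega'\le Cpb^{3/4}(|\gamma|+\omega).\tag{12}$$

For admissible states, $F\asymp b/L$. For the upper bound, a site between two screening blocks ignores the roots, so $F\le C\ell$.

For the lower bound, use the tube property. Let $S$ be flat on the first block, fall by $j$ on the second, and rise by $3j$ on the third. On the first block the field from the right is then near zero, while the field from the left is near $\pm j$. Those sites follow the left root.

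Thus Lemma 3 applies to (12). The magnetic tangent enters the cone after one step, since $\gamma_1=p(F-1)$ and $\omega_1\le Cpb^{3/4}$.

### B. The eigenvalues

**Lemma 5.** *There are $\Lambda,\Gamma$, depending only on $b$ and $p$, and $\vartheta<1$, with the following property. For $J\in\mathcal J_N$ and $1\le n<N$, the thermal ratios $a_n$ satisfy*
$$|a_n-\Lambda|\le C_b\,\vartheta^{\min(n,N-n)},$$
*and the magnetic ratios satisfy the same bound with $\Gamma$ in place of $\Lambda$.*

*Proof.* Start the reference tangent $(1,0,0,0)$, or $(0,\frac12,\frac12,0)$ in the magnetic case, at a normalized state $X$. Let $a^{[k]}(X)$ be its growth ratio at step $k+1$. Both reference tangents have $\omega=0$. By Lemma 3(ii), for $k<n$,
$$|a_n-a^{[k]}(X^{(n-k)})|\le C_b4^{-k},\tag{13}$$
where $X^{(n-k)}$ is the normalized state at generation $n-k$. By the same lemma, $a^{[k]}(X_*)$ converges at rate $C_b4^{-k}$. Call the limit $\Lambda$, or $\Gamma$ in the magnetic case. We must compare $a^{[k]}(X)$ with $a^{[k]}(X_*)$.

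*Near ties are rare at the fixed point.* The law of $\lambda^rX_*$ is that of $r$ generations built on $X_*$. Shifting $h$ on the $p^r$ bonds at the left root shifts only the output $h$. By smoothness and (T5), a shift of $h_*$ by $|z|\le\lambda^{-r}/10$ changes the law of $X_*$ by at most $Cp^{-r/2}$ in total variation. So a shift by $z$ changes it by at most $C_b|z|^\alpha$, for some $\alpha\in(0,1)$.

Let $\psi$ be any function of $(K_*,\bar h_*)$ and of independent variables. The event $|h_*+\psi|\le\varepsilon$ has about $\varepsilon^{-1/2}$ disjoint translates with shifts $O(\varepsilon^{1/2})$. Hence
$$\mathbb P(|h_*+\psi|\le\varepsilon)\le C_b\,\varepsilon^{\alpha/2}.\tag{14}$$

*Comparison.* Couple the inputs of $k+1$ generations built on $X$ and on $X_*$, these states being at distance $\delta\le1$. The sum of all input discrepancies is below $\sqrt\delta$, except with probability $C_b^{k+1}\sqrt\delta$.

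In the $X_*$ system, fix a branch at any level, a boundary condition and an inner site. The best energies with that spin up and down differ by $2(h+\psi)$, where $h$ belongs to the next bond and $\psi$ does not involve it. By (14) and a union bound, all these differences exceed $C\sqrt\delta$ in absolute value, except with probability $C_b^{k+1}\delta^{\alpha/4}$.

Outside these two events, both systems select the same maximizers, and their reference tangents agree. The tangents are bounded by $C_b^{k+1}$, and the propagated states differ by at most $C_b^{k+1}\delta$ in $L^q$. The denominators $m,s,\gamma$ are bounded below by $c_b$ along these orbits. Thus
$$|a^{[k]}(X)-a^{[k]}(X_*)|\le C_b^{k+1}\delta^{\alpha/8}.$$
Combine this with (11) and (13), taking $k=\lfloor c_b\min(n,N-n)\rfloor$ with $c_b$ small. ∎

The errors in Lemma 5 are summable. So on $\mathcal J_N$,
$$\frac{d\log j_N}{dJ}\asymp_b\Lambda^N\quad\text{a.e.},\qquad M_N\asymp_b\Big(\frac\Gamma{bp}\Big)^N.\tag{15}$$
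Lemma 3(i) and (5) determine the eigenvalues, which Table I lists with the exponents in the notation of [5,10].

| Eigenvalue | Size | Exponent |
|---|---|---|
| $\lambda$ | $\asymp\sqrt{pb/L}$ | $y=\log\lambda/L$ |
| $\Lambda$ | $(d-2)L+\log L+O(1)$ | $\nu=L/\log\Lambda$ |
| $\Gamma$ | $\asymp pb/L$ | $x=\log\Gamma/L$ |

*Table I. Eigenvalues at the fixed point.*

Define $\beta=\log(bp/\Gamma)/\log\Lambda$. The table gives part (d), including $\beta>0$. Equation (15) at $J_c$ completes part (b).

### C. The correlation length

Let $J\in\mathcal J_N\setminus\mathcal J_{N+1}$. By (15), $|J-J_c|\le|\mathcal J_N|\le C_b\Lambda^{-N}$. By (5), $\log j_{N+1}(J_c)$ is at distance at least $c$ from both ends of the window. So (15) on $\mathcal J_{N+1}$ gives the reverse bound, and
$$|J-J_c|\asymp_b\Lambda^{-N}.\tag{16}$$
For $J<J_c$ we found $\xi\asymp_b b^N$. Hence $\xi\asymp_b(J_c-J)^{-\nu}$.

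### D. The magnetization

By monotonicity,
$$\mathbb ED_{n+1}\le bp\,\mathbb ED_n+bp .\tag{17}$$
So $(bp)^{-n}\mathbb ED_n$ decreases up to summable errors, and $M$ exists. At $J_c$, (15) gives $M=0$.

For $J<J_c$, a bond $k\notin\{1,b\}$ contributes to $D_{n+1}$ only if $K_1>0$ or $K_b>0$. That event is independent of bond $k$, so
$$\mathbb ED_{n+1}\le p(2+2bP_n)\,\mathbb ED_n+bp .$$
By (7) the first factor is eventually below $3p<bp$. Hence $M=0$.

Let $J>J_c$. If $g>0$ and both roots are positive, the total field on the site after bond $k$ is
$$\min_{i\le k}(K_i-S_i)+\min_{i>k}(K_i+S_i)\ge2g>0 .$$
The same argument applies to negative roots, so all inner sites of the branch follow the roots. By (8) and (9), $F\ge b^{1-\kappa}/2$ at every generation after $N$.

Lemma 3 therefore continues to apply to (12), also when $N=-1$. It gives $\mathbb ED_{n+1}\ge\mathbb ED_n$ and $\|D_n\|_2\le2\,\mathbb ED_n$ for $n\ge1$. By Cauchy–Schwarz,
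$$\mathbb ED_{n+1}\ge bp\,\big(1-2\,\mathbb P(g\le0)^{1/2}\big)\,\mathbb ED_n .$$
By (9), the product of the bracketed factors over $n\ge N+2$ is at least $1/2$. So $M>0$, which completes part (a).

For $N\ge1$ the same bounds give $M\ge c_bM_N$, while (17) gives $M\le C_bM_N$. By (15) and (16),
$$M\asymp_b(\Gamma/bp)^N\asymp_b(J-J_c)^\beta .$$
Replacing $J$ by $J/H_0$ gives part (c). The theorem is proved. ∎

## V. Conclusion

On diamond lattices of any dimension $d>2$ and large scaling factor, Gaussian and bimodal random fields lie in one universality class. So does every other symmetric distribution obeying the same moment bound. The class is governed by a single zero temperature fixed point with nearly Gaussian fields. This proves the picture found numerically in [10] for an infinite family of lattices, including three-dimensional ones, and adds uniqueness of the critical field and two-sided power laws.

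The result has three limits. It concerns the ground state only. The threshold $b_0$ is not explicit. The lattices with $b=2$ simulated in [10] are not covered, and the exponents depend on $b$ as well as on $d$. In particular, the limit $\beta\to1$ does not conflict with the very small value reported for $b=2$.
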